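# A computational phase transition for the random-cluster model on lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gheissari and Sinclair showed that spatial mixing gives optimal mixing of the random-cluster dynamics on tori and boxes in $\mathbb Z^d$, at high and at low temperatures. We ask what happens on an arbitrary finite subset of the lattice. Below the critical point, the dynamics mixes in $O(N\log N)$ steps on every subgraph with $N$ vertices. Our main result is that for $d\ge3$, above the slab percolation threshold, subsets of $\mathbb Z^d$ are universal: the random-cluster model on any graph with polynomially bounded weights can be simulated on one of polynomial size. For every $q>2$, it follows that approximating the partition function on subsets of $\mathbb Z^d$ is #BIS-hard in this regime, and that the mixing time can be stretched exponential. The slab threshold is conjectured to be the critical point, and is known to be so for $q=2$. This yields a sharp computational threshold at $\beta_c(d)$ for the ferromagnetic Ising model with external fields on boxes. The simulation needs neither spatial mixing nor uniqueness of the Gibbs measure.

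## 1. Introduction

Fix $q\ge1$ and a finite graph $G=(V,E)$ with edge weights $\gamma_e>0$. The *random-cluster model* gives a set $\omega\subseteq E$ of open edges the probability
$$\pi_G(\omega)=\frac{w_G(\omega)}{Z_G},\qquad w_G(\omega)=q^{\mathsf c(\omega)}\prod_{e\in\omega}\gamma_e, \tag{1.1}$$
where $\mathsf c(\omega)$ counts the components of $(V,\omega)$. On subgraphs of $\mathbb Z^d$ all weights equal $p/(1-p)$, for a fixed $p\in(0,1)$. We identify a set $U\subset\mathbb Z^d$ with the subgraph it induces. For integer $q$, the normalization $Z_G$ is, up to an explicit factor, the partition function of the $q$-state Potts model at inverse temperature $\beta=-\log(1-p)$.

On $\mathbb Z^d$ the model begins to percolate at a critical value $p_c(q,d)$. For $d\ge3$ there is also the *slab threshold* $\hat p_c(q,d)\in[p_c,1)$, above which thick slabs have long-range order (see Section 2.2). The two thresholds are conjectured to coincide [23]. They do so for $q=1$ [15] and for $q=2$ [4, 25].

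The *FK dynamics* repeatedly chooses a uniformly random edge and resamples it from its conditional law given the other edges. Gheissari and Sinclair [11] proved that it mixes in $O(N\log N)$ steps on tori and on free boxes with $N$ vertices, for all $p<p_c$ and for all $p$ close to $1$. On tori their bound extends to every $p\neq p_c$ if weak spatial mixing holds there, as is conjectured. Contour methods also give efficient algorithms on boxes and tori, at low temperature [17] and, for large $q$, at all temperatures [5].

On general graphs the picture is different. For $q>2$, approximating $Z_G$ is *#BIS-hard* [13], that is, at least as hard as approximately counting independent sets in bipartite graphs [9]. No polynomial-time approximation scheme is known for that problem; see [20] for a recent subexponential algorithm.

These results leave open whether it is the lattice that makes the model tractable, or only the shape of a box or torus. We show that the answer changes with the phase.

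### 1.1. High temperatures

Below the critical point the shape of the domain does not matter.

**Theorem 1.1.** *Let $d\ge2$, $q\ge1$ and $p<p_c(q,d)$. The FK dynamics mixes in $O(N\log N)$ steps, uniformly over all subgraphs $H$ of $\mathbb Z^d$ with $N$ vertices. In particular, $Z_H$ has a fully polynomial randomized approximation scheme (FPRAS).*

This follows from the recursion of Martinelli and Olivieri [21], used as in [11, 16], together with the sharpness theorem of [8]. We include it as the counterpart of the next theorem and claim no new method for it.

### 1.2. Low temperatures

Our main result says that above the slab threshold the lattice imposes no restriction on the models that can occur.

**Theorem 1.2.** *Let $d\ge3$, $q\ge1$ and $\hat p_c(q,d)<p<1$. There is a constant $C$ with the following property. Let $n\ge2$, and let $G$ be a graph with at most $n$ vertices, at most $n$ edges, and weights in $[1/n,n]$. Then there are a set $U\subset\mathbb Z^d$ with $|U|\le n^C$ and a map $\Psi:\{0,1\}^{E(U)}\to\{0,1\}^{E(G)}$ such that*
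$$\Big|\frac{\pi_U(\Psi=\eta)}{\pi_G(\eta)}-1\Big|\le\frac1n\qquad\text{for every }\eta\subseteq E(G).$$
*The coordinates of $\Psi$ depend on pairwise disjoint sets of edges.*

The error is multiplicative, so exponentially unlikely events are reproduced as well. This lets us transfer both hardness and bottlenecks to the lattice.

**Corollary 1.3.** *Let $d\ge3$, $q>2$ and $\hat p_c(q,d)<p<1$.*

1. *Approximating $Z_U$, given a finite set $U\subset\mathbb Z^d$, is #BIS-hard.*
2. *There are $c>0$ and arbitrarily large sets $U\subset\mathbb Z^d$ on which the FK dynamics has mixing time at least $\exp(|U|^c)$. For integer $q$ the same holds for the Swendsen–Wang dynamics.*

The closest earlier results are the following.

- Galanis, Štefankovič, Vigoda and Yang [10] proved #BIS-hardness for the low-temperature Potts model on graphs of bounded degree. Their gadgets are random regular graphs, which do not fit in a lattice.
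- Blanca and Gheissari [1] constructed graphs of polynomial growth on which the dynamics is slow at arbitrarily low temperatures.
- Blanca, Gheissari and Vigoda [2] obtained slow mixing on boxes by placing a graph inside a non-local boundary condition.

Here the boundary is free, every edge is a lattice edge, and $p$ is any prescribed value above $\hat p_c$.

There are two obstacles. First, a path transmits a signal that is exponentially small in its length, so a graph cannot simply be drawn in the lattice. We represent each vertex by the giant component of a long, thick rod.

Second, the points at which a rod meets other rods must attach to its giant almost independently, like the terminals of Sly's gadgets [26]. This would normally follow from spatial mixing, which is not known throughout $p>\hat p_c$. We place these points on the teeth of a comb and delete a random number of teeth. Monotonicity then forces the correlations to be small. The argument is a version of the pinning lemma [22, 24] that uses only deletions, and so stays within the class of lattice subsets.

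### 1.3. A sharp threshold for the Ising model

For $q=2$ the partition function has an FPRAS on all graphs [18], but external fields of both signs make the problem #BIS-hard on general graphs [12]. Since $\hat p_c=p_c$ for $q=2$, our construction locates the onset of hardness on the lattice exactly.

**Corollary 1.4.** *Let $d\ge3$. Consider approximating the partition function of the ferromagnetic Ising model on a box of $\mathbb Z^d$ at a fixed inverse temperature $\beta$, where the external field at each vertex is part of the input. This problem has an FPRAS if $\beta<\beta_c(d)$, and is #BIS-hard if $\beta>\beta_c(d)$.*

The algorithmic half is a consequence of the inequality of Ding, Song and Sun [7]. The new half is the hardness.

**Remark 1.5.** We do not prove the weak spatial mixing conjecture discussed in [11], nor the equality $\hat p_c=p_c$. For $q>2$, Theorem 1.1 and Corollary 1.3 therefore leave the interval $[p_c,\hat p_c]$ undecided. Conjecturally it is a single point. Our construction also says nothing about $d=2$.

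## 2. Preliminaries and notation

### 2.1. The random-cluster model

Graphs may have parallel edges but have no loops. We use the FKG inequality, the domain Markov property and monotonicity in boundary conditions; see [14]. Deleting a set of edges has the same effect as conditioning them to be closed.

Let $\operatorname{cyc}(\omega)=|\omega|-|V|+\mathsf c(\omega)$ be the cycle rank of $\omega$. Call $\gamma_e/(q+\gamma_e)$ the *transmissivity* of $e$. Let $\mathbf E_G$ denote expectation when each edge is open independently with probability equal to its transmissivity. By (1.1), for every event $A$,
$$\pi_G(A)=\frac{\mathbf E_G[q^{\operatorname{cyc}}\mathbf 1_A]}{Y_G},\qquad\text{where}\qquad Y_G:=\mathbf E_G[q^{\operatorname{cyc}}]=\frac{Z_G}{q^{|V|}\prod_e(1+\gamma_e/q)}. \tag{2.1}$$
Approximating $Y_G$ is thus equivalent to approximating $Z_G$. A lattice edge has transmissivity $\nu=p/(p+q(1-p))$.

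### 2.2. The phase transition

Let $\Lambda_r=[-r,r]^d$; all intervals in coordinates are intervals of integers. For $p<p_c$, Duminil-Copin, Raoufi and Tassion [8] proved that the wired measure on $\Lambda_r$ satisfies
$$\pi^{\mathbf 1}_{\Lambda_r}(0\leftrightarrow\partial\Lambda_r)\le e^{-cr}. \tag{2.2}$$

For $d\ge3$ let $\mathcal S(L,\ell)=[-\ell,\ell]^2\times[-L,L]^{d-2}$. As in [25], $\hat p_c$ is the infimum of those $p$ for which there are $L$ and $\alpha>0$ with
$$\pi_{\mathcal S(L,\ell)}(0\leftrightarrow x)\ge\alpha\qquad\text{for all }\ell\text{ and all }x\in\mathcal S(L,\ell). \tag{2.3}$$
By monotonicity in $p$, (2.3) holds for every $p>\hat p_c$. It is the only consequence of that assumption we use.

For $z\in\mathbb Z^d$ let $Q_z=\ell z+[0,2\ell]^d$. Call $Q_z$ *good* if the restriction of $\omega$ to $Q_z$ has exactly one component of sup-norm diameter at least $\ell$, and this component meets every face of $Q_z$. We call that component the *giant* of $Q_z$. The following estimate is due to Pisztora [23]; Appendix A derives it from (2.3).

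**Lemma 2.1.** *Let $p>\hat p_c$ and let $\ell$ be large. If $U\supseteq Q_z$ is finite, then $\pi_U(Q_z\text{ is good})\ge1-e^{-c\ell}$.*

If $z,z'$ are neighbors and both cubes are good, their giants intersect. Indeed, the giant of $Q_z$ contains a path of diameter at least $\ell$ inside $Q_z\cap Q_{z'}$.

### 2.3. Conventions

Constants $c,C>0$, and those implicit in $O(\cdot)$, may depend on $p,q,d$ and may change from line to line. In algorithmic statements $p$ and $q$ are fixed rationals, and a field $h_x$ is specified by the rational number $e^{h_x}$. Hardness refers to randomized approximation-preserving reductions [9].

## 3. Fast mixing on all subgraphs at high temperature

In this section $p<p_c$. We run the dynamics in continuous time, with a rate-one clock on each edge, and couple all initial states monotonically. Let $X^{\mathbf 1}_t$ and $X^{\mathbf 0}_t$ start from the all-open and all-closed configurations, and put
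$$a(t)=\sup_H\max_{e\in E(H)}\mathbb P\big(X_t^{\mathbf 1}(e)\ne X_t^{\mathbf 0}(e)\big),$$
where $H$ ranges over finite subgraphs of $\mathbb Z^d$. The function $a$ is non-increasing.

**Lemma 3.1.** *We have $a(t)\to0$ as $t\to\infty$. Moreover, for all $t\ge0$ and all integers $r\ge2$,*
$$a(2t)\le e^{-cr}+Cr^d\,a(t)^2. \tag{3.1}$$

*Proof.* Fix $H$, an edge $e$, and an endpoint $x$ of $e$. Let $B$ be the set of edges of $H$ inside $x+\Lambda_r$. Let $\pi_B^{\mathbf 1}$ and $\pi_B^{\mathbf 0}$ be the laws on $B$ given that all other edges of $H$ are open, respectively closed.

Couple these laws monotonically while revealing the components that meet $x+\partial\Lambda_r$ in the larger configuration. The unrevealed edges then have the same conditional law in both. Since $\pi_B^{\mathbf 1}$ is dominated by the wired measure on $x+\Lambda_r$, (2.2) gives
$$\pi_B^{\mathbf 1}(e\text{ open})-\pi_B^{\mathbf 0}(e\text{ open})\le\pi_B^{\mathbf 1}(x\leftrightarrow x+\partial\Lambda_r)\le e^{-cr}. \tag{3.2}$$

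The chains $X^{\mathbf 1}$ and $X^{\mathbf 0}$ are sandwiched between the dynamics on $B$ with these two frozen exteriors. Each of those dynamics forgets its initial state in unit time with a probability bounded below in terms of $r$, because every edge of $B$ may be updated and forced closed. Hence $\limsup_t a(t)\le e^{-cr}$ for every $r$.

For (3.1), let $\mathcal A$ be the event that $X_t^{\mathbf 1}=X_t^{\mathbf 0}$ on $B$. By a union bound and the Markov property, the probability that $\mathcal A$ fails and the chains disagree at $e$ at time $2t$ is at most $|B|\,a(t)^2$.

On $\mathcal A$, both chains agree on $B$ with a stationary copy $X_t$. Using extra randomness, draw $\zeta^{\mathbf 0}\le X_t|_B\le\zeta^{\mathbf 1}$ with $\zeta^{\mathbf 0}\sim\pi_B^{\mathbf 0}$ and $\zeta^{\mathbf 1}\sim\pi_B^{\mathbf 1}$. From time $t$, run the two frozen dynamics from these states. They are stationary, and on $\mathcal A$ they sandwich both chains. So the probability that $\mathcal A$ holds and the chains disagree at $e$ at time $2t$ is bounded by (3.2). ∎

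***Proof of Theorem 1.1.*** Take $r$ to be a large multiple of $\log(1/a(t))$ in (3.1). This gives $a(2t)\le a(t)^{3/2}$ for large $t$, so $a(t)$ decays faster than any power of $t$.

Now take $r=t$ and put $b(t)=a(t)+e^{-ct/2}$. Then $b(2t)\le C_1t^db(t)^2$ for some constant $C_1$. Thus $u(t)=C_1(2t)^db(t)$ satisfies $u(2t)\le u(t)^2$. Since $u(t)\le1/2$ for some $t$, we obtain $a(t)\le Ce^{-c't}$ for some $c'>0$.

A union bound over the edges shows that all initial states have coupled by time $O(\log N)$ with probability at least $7/8$. This corresponds to $O(N\log N)$ discrete steps.

Finally, $Z_{H-e}/Z_H=\pi_H(e\text{ closed})\ge1-p$. Deleting the edges one at a time and estimating these ratios by sampling gives an FPRAS. ∎

## 4. A lattice gadget that behaves like a single vertex

From now on $d\ge3$ and $p>\hat p_c$. The aim of this section is to construct a subset of $\mathbb Z^d$ whose terminals are connected almost exactly as the leaves of a star are.

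### 4.1. Combs

Fix a large integer $\ell$ and an integer $K\ge1$. Define the *rod* and, for $1\le j\le K$, the $j$th *tooth* by
$$R=[2\ell,4\ell]\times[0,(4K+2)\ell]\times[0,2\ell]^{d-2},$$
$$T_j=[0,2\ell]\times[4j\ell,(4j+2)\ell]\times[0,2\ell]^{d-2}.$$
For $S\subseteq\{1,\dots,K\}$, the *comb* with teeth $S$ is $H(S)=R\cup\bigcup_{j\in S}T_j$. The *terminal* of $T_j$ is the center of its tip,
$$x_j=(0,(4j+1)\ell,\ell,\dots,\ell).$$

Let $A_j$ be the event that $x_j$ is joined to the hyperplane $\{y_1=\ell\}$ by an open path in $T_j\cap\{y_1\le\ell\}$. With $\kappa=\min\{\alpha,(1-p)^{2d}\}$, we have
$$\kappa\le\pi_{H(S)}(A_j)\le1-\kappa\qquad\text{for }j\in S. \tag{4.1}$$
For the lower bound, apply (2.3) to the translate of $\mathcal S(L,\ell)$ with the same center as $T_j$, which contains $x_j$. For the upper bound, close all edges at $x_j$.

Suppose that $k$ teeth $j_1,\dots,j_k\in S$ are *marked*. Write
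$$\theta_i=\pi_{H(S)}(A_{j_i}),\qquad \mathbf a=(\mathbf 1_{A_{j_1}},\dots,\mathbf 1_{A_{j_k}}),$$
and let $\xi$ be the partition of the marked terminals into open components.

For $b\in\{0,1\}^k$, let $\xi(b)$ be the partition in which the terminals with $b_i=1$ form one class and all others are singletons. Put $P(b)=\prod_i\theta_i^{b_i}(1-\theta_i)^{1-b_i}$. On a star whose edges have transmissivities $\theta_1,\dots,\theta_k$, the edge configuration $b$ has probability $P(b)$ and induces the partition $\xi(b)$ on the leaves.

**Definition 4.1.** A marked comb is *$\delta$-accurate* if
$$\pi_{H(S)}\big(\xi\ne\xi(\mathbf a)\big)\le\delta\qquad\text{and}\qquad\max_b\big|\pi_{H(S)}(\mathbf a=b)-P(b)\big|\le\delta .$$

### 4.2. Decorrelation by random deletion

Let $k\ge2$ and $K\ge2k$. A *random comb* is obtained by choosing a uniform permutation $(j_1,\dots,j_K)$ of $\{1,\dots,K\}$ and an independent uniform $s\in\{k,\dots,K\}$. Its teeth are $S_s=\{j_1,\dots,j_s\}$, of which $j_1,\dots,j_k$ are marked.

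**Proposition 4.2.** *If $7Ke^{-c\ell}\le\delta$, with $c$ as in Lemma 2.1, then a random comb is $\delta$-accurate with probability at least $1-2^kk^2/(K\delta)$.*

The main input is the following lemma, which takes the place of spatial mixing.

**Lemma 4.3.** *For a random comb, $\mathbb E\big[\operatorname{Cov}_{H(S_s)}(\mathbf 1_{A_{j_1}},\mathbf 1_{A_{j_2}})\big]\le2/K$.*

*Proof.* Fix $S$ and distinct $i,j\in S$. Let $F$ be the set of edges of $H(S)$ that do not belong to $H(S\setminus\{j\})$. The event $A_j$ depends only on $\omega_F$.

The function $g(\omega_F)=\pi_{H(S)}(A_i\mid\omega_F)$ is increasing, and its minimum is $g(\emptyset)=\pi_{H(S\setminus\{j\})}(A_i)$. Since $g-g(\emptyset)\ge0$,
$$\operatorname{Cov}_{H(S)}(\mathbf 1_{A_i},\mathbf 1_{A_j})=\operatorname{Cov}_{H(S)}\big(g-g(\emptyset),\mathbf 1_{A_j}\big)\le\pi_{H(S)}(A_i)-\pi_{H(S\setminus\{j\})}(A_i).$$

For fixed $s$ let $f(s)=\mathbb E[\pi_{H(S_s)}(A_{j_1})]\in[0,1]$. The pair $(S_s\setminus\{j_2\},j_1)$ has the same law as $(S_{s-1},j_1)$. So the expected covariance, given $s$, is at most $f(s)-f(s-1)$. The average over $s$ telescopes and is at most $1/(K-k+1)\le2/K$. ∎

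***Proof of Proposition 4.2.*** Every comb is the union of at most $7K$ cubes $Q_z$ whose indices form a connected subset of $\mathbb Z^d$. The indices are $(2,i,0,\dots,0)$ for $0\le i\le4K$, together with $(0,4j,0,\dots,0)$ and $(1,4j,0,\dots,0)$ for $j\in S$.

By Lemma 2.1, all these cubes are good except with probability $\delta$. In that case their giants lie in one component. If $A_j$ occurs, then $x_j$ belongs to the giant of $T_j$. If $A_j$ fails, the component of $x_j$ stays inside $T_j$ and contains no other terminal. Hence $\xi=\xi(\mathbf a)$, which gives the first condition of Definition 4.1.

For the second condition, let $\Sigma=\sum_{i<i'}\operatorname{Cov}(\mathbf a_i,\mathbf a_{i'})$. By FKG every term is non-negative. By Lemma 4.3 and exchangeability, $\mathbb E\Sigma\le k^2/K$.

We use an argument of Lebowitz [19]. For $I\subseteq\{1,\dots,k\}$, the function $\sum_{i'\in I}\mathbf a_{i'}-\prod_{i'\in I}\mathbf a_{i'}$ is increasing. So for $i\notin I$, FKG gives
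$$0\le\operatorname{Cov}\Big(\mathbf a_i,\prod_{i'\in I}\mathbf a_{i'}\Big)\le\sum_{i'\in I}\operatorname{Cov}(\mathbf a_i,\mathbf a_{i'}).$$
By induction on $|I|$, the probability that $\mathbf a_i=1$ for all $i\in I$ differs from $\prod_{i\in I}\theta_i$ by at most $\Sigma$. Inclusion–exclusion then gives $|\pi_{H(S)}(\mathbf a=b)-P(b)|\le2^k\Sigma$ for every $b$. Markov's inequality completes the proof. ∎

### 4.3. Measuring a comb

The hardness reductions need numerical values of the $\theta_i$. These can be obtained from partition functions of lattice subsets.

**Lemma 4.4.** *Let $q>1$ and $k\ge3$, and let $H$ be a $\delta$-accurate comb. Suppose that $2^k\delta\le\varepsilon$ and that $\varepsilon$ is small. Then each $\theta_i$ can be computed to within $O(\varepsilon)$ from $(1\pm\varepsilon)$-approximations of $Y_U$ for four explicit sets $U\subset\mathbb Z^d$ of size $O(|H|)$.*

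*Proof.* Let $U_{ii'}$ consist of $H$, its reflection in $\{y_1=-3\}$, and two straight paths of length $6$ joining the marked terminals $i$ and $i'$ to their images. Let $g_{ii'}$ be the $\pi_H$-probability that these two terminals are connected.

The two paths raise the cycle rank by one exactly when both are open and the terminals are connected in both combs. Therefore
$$Y_{U_{ii'}}=Y_H^2\,\big(1+(q-1)\nu^{12}g_{ii'}^2\big).$$
By accuracy, $g_{ii'}=\theta_i\theta_{i'}+O(\varepsilon)$, which is bounded away from zero by (4.1). Thus $g_{ii'}$ is determined to within $O(\varepsilon)$. For distinct $i,i',i''$ we then have $\theta_i^2=g_{ii'}g_{ii''}/g_{i'i''}+O(\varepsilon)$. ∎

## 5. Simulating an arbitrary graph

We first treat graphs of bounded degree. Fix $\Delta$; constants in this section may depend on it. Let $m$ be large. Let $G=(V,E)$ have maximum degree at most $\Delta$, at most $m$ vertices, at most $m$ edges, and weights in $[1/m,m]$. Set
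$$r=\lceil C_0\log m\rceil,\quad k=\Delta r,\quad\delta=m^{-5}\Big(\frac{\kappa}{4q}\Big)^k,\quad K=\Big\lceil\frac{10m^22^kk^2}{\delta}\Big\rceil,\quad\ell=m, \tag{5.1}$$
where $C_0=C_0(p,q,d)$ is chosen in Section 5.2. Both $K$ and $1/\delta$ are polynomial in $m$.

### 5.1. The construction

Replace each edge $e=uv$ by $r$ paths $u\,w\,v$, each with its own new vertex $w$. We call these paths the *routes* of $e$, and write $W$ for the set of new vertices. The result is a simple bipartite graph on $V\cup W$, with maximum degree at most $k$ and at most $m^2$ vertices.

Choose independent uniform injections of $V$ and of $W$ into $\{1,\dots,K\}$, both denoted $\iota$. For each $v\in V\cup W$, list the values of $\iota$ on the neighbors of $v$, and extend this list uniformly to a permutation of $\{1,\dots,K\}$. That permutation is uniform. Use it to define a random comb $H_v$.

By Proposition 4.2 and a union bound, all the combs are $\delta$-accurate with probability at least $9/10$. We assume that they are.

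Now place the combs in the lattice.

- For $u\in V$, translate $H_u$ by $4\ell\,\iota(u)$ in the third coordinate.
- For $w\in W$, apply the map $(y_1,y_2,y_3,\dots)\mapsto(-6-y_1,y_3,y_2,\dots)$ to $H_w$, and then translate by $4\ell\,\iota(w)$ in the second coordinate.

Distinct combs are disjoint and non-adjacent. The two families of rods run in perpendicular directions, with their teeth facing each other.

If $u$ and $w$ are neighbors, then tooth $\iota(w)$ of $H_u$ and tooth $\iota(u)$ of $H_w$ are both marked. Their terminals differ only in the first coordinate, which is $0$ for one and $-6$ for the other.

Join these two terminals by a *link with detour $b$*, where $0\le b\le\ell$. Starting from $H_u$, this path takes two steps in direction $-\mathbf e_1$, then $b$ steps in direction $\mathbf e_2$, two in direction $-\mathbf e_1$, $b$ in direction $-\mathbf e_2$, and two in direction $-\mathbf e_1$. Its length is $6+2b$.

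Each route has two links. One has detour $0$, and the other has a detour $b_w$ to be chosen. Let $U$ be the union of all combs and links. The only lattice edges inside $U$ are those of the combs and of the links, and $|U|\le m^C$.

Call a route *open* if both of its links are fully open and the events $A_j$ occur at all four of their terminals. Define $\Psi(\omega)$ to be the set of edges of $G$ that have an open route. Distinct coordinates of $\Psi$ depend on disjoint sets of edges.

### 5.2. Tuning the weights

For $w\in W$, let $\Theta_w\in[\kappa^4,1]$ be the product of the four numbers $\theta_i$ at the terminals on its route. These numbers are defined in the isolated combs, so they do not depend on the detours. Put
$$\tau_w=\Theta_w\,\nu^{12+2b_w},\qquad\lambda(\tau)=\log\Big(1+\frac{q\tau}{1-\tau}\Big),$$
and define new weights $\gamma'_e$ by
$$\log(1+\gamma_e')=\sum_{w\text{ on a route of }e}\lambda(\tau_w). \tag{5.2}$$

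**Lemma 5.1.** *Suppose we are given estimates $\widehat\Theta_w\in[\kappa^4,1]$ with $\widehat\Theta_w=\Theta_w+O(m^{-5})$. If $C_0$ is large enough, one can compute in polynomial time detours $b_w=O(\log m)$ such that $\gamma_e'/\gamma_e=1+O(m^{-3})$ for all $e$.*

*Proof.* On $[0,\nu]$ the function $\lambda$ is Lipschitz and satisfies $c\tau\le\lambda(\tau)\le C\tau$.

Fix $e$, and start with the residual $\rho=\log(1+\gamma_e)$, which lies in $[1/(2m),\log(1+m)]$. For each of the $r$ routes in turn, let $b_w$ be the least $b\ge0$ with
$$\lambda(\widehat\Theta_w\nu^{12+2b})\le\rho/2,$$
and subtract the left side from $\rho$. After exponentiating, these are comparisons of rational numbers.

The amount subtracted is at least $c_0\min\{1,\rho\}$, where $c_0$ depends only on $p,q,d$. If $b_w=0$, this holds because $\widehat\Theta_w\ge\kappa^4$. Otherwise it follows from the minimality of $b_w$.

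For large $C_0$ the final residual is therefore at most $m^{-4}$. The residual never falls below $2^{-r}/(2m)$, so $b_w=O(\log m)$. In particular $b_w\le\ell$.

Replacing $\widehat\Theta_w$ by $\Theta_w$ changes the sum by $O(rm^{-5})$. Hence $\log(1+\gamma_e')=\log(1+\gamma_e)+O(m^{-4})$. The claim follows because $\gamma_e\ge1/m$. ∎

### 5.3. Replacing combs by stars

With these detours, define
$$D=q^{-|V|}\prod_{v\in V\cup W}Y_{H_v}\prod_{w\in W}(1-\tau_w).$$

**Proposition 5.2.** *Uniformly in $\eta\subseteq E$,*
$$\mathbf E_U\big[q^{\operatorname{cyc}}\mathbf 1\{\Psi=\eta\}\big]=(1+O(m^{-2}))\,D\,w_G(\eta). \tag{5.3}$$

*Proof.* Split $\omega$ into its restrictions $\omega_v$ to the combs and its restriction $\omega_L$ to the links. Let $\mathbf a_v$ and $\xi_v$ be the indicator vector and the partition determined by $\omega_v$. Then
$$\operatorname{cyc}(\omega)=\sum_v\operatorname{cyc}(\omega_v)+\chi\big((\xi_v),\omega_L\big),$$
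where $\chi$ is the cycle rank of $\omega_L$ after the terminals in each class of each $\xi_v$ are identified. By (2.1), the left side of (5.3) equals
$$\Big(\prod_vY_{H_v}\Big)\,\mathbb E\big[q^{\chi}\mathbf 1\{\Psi=\eta\}\big]. \tag{5.4}$$
In this expectation the configurations $\omega_v\sim\pi_{H_v}$ are independent, and the link edges are independently open with probability $\nu$. Note that $\Psi$ is a function of $(\mathbf a_v)$ and $\omega_L$ alone.

Fix one comb and condition on everything else. The integrand becomes a function $\varphi(\mathbf a,\xi)\ge0$. Merging two classes of $\xi$ raises $\chi$ by zero or one, so
$$\varphi(b,\xi)\le q^k\varphi(b,\xi(b))\qquad\text{for all }b\text{ and }\xi.$$
By accuracy, for each $b\in\{0,1\}^k$,
$$\big|\mathbb E[\varphi(\mathbf a,\xi)\mathbf 1\{\mathbf a=b\}]-P(b)\varphi(b,\xi(b))\big|\le(1+q^k)\,\delta\,\varphi(b,\xi(b)).$$
By (4.1) we have $P(b)\ge\kappa^k$. By (5.1), the right side is therefore at most $m^{-5}P(b)\varphi(b,\xi(b))$.

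So replacing this comb by a star with transmissivities $\theta_1,\dots,\theta_k$ changes the expectation in (5.4) by a factor $1+O(m^{-5})$. Replacing all the combs, one at a time, changes it by a factor $1+O(m^{-3})$.

After the replacement all edges are independent. The routes are internally disjoint paths between the centers of the stars of $V$, and the route through $w$ is fully open with probability $\tau_w$. Routes that are not fully open, and unused edges of the stars, lie on no cycle.

If $j\ge1$ routes of an edge $e$ are open, they act as one open edge and add $j-1$ to the cycle rank. Summing over the states of the routes of $e$ thus gives the factor $\prod_w(1-\tau_w)$ when $e\notin\eta$. When $e\in\eta$, by (5.2) it gives
$$\frac1q\Big(\prod_w(1-\tau_w+q\tau_w)-\prod_w(1-\tau_w)\Big)=\frac{\gamma_e'}{q}\prod_w(1-\tau_w),$$
with the products taken over the routes of $e$. The expectation is therefore
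$$\prod_{w\in W}(1-\tau_w)\cdot q^{\operatorname{cyc}(\eta)}\prod_{e\in\eta}\frac{\gamma_e'}q=\prod_{w\in W}(1-\tau_w)\cdot q^{\mathsf c(\eta)-|V|}\prod_{e\in\eta}\gamma_e' .$$
By Lemma 5.1, replacing each $\gamma_e'$ by $\gamma_e$ costs a factor $1+O(m^{-2})$ in total. ∎

### 5.4. Removing the degree bound

***Proof of Theorem 1.2.*** We may assume that $n$ is large and that $G$ has no isolated vertices. Put $m=n^3$. Replace each vertex of degree $j$ by a path on $j$ vertices whose edges have weight $m$, and attach one of the original edges to each vertex of that path. The resulting graph $G'$ has maximum degree at most $3$ and has $h\le2n$ new edges.

Fix $\eta\subseteq E(G)$. The extension of $\eta$ in which all new edges are open has weight $m^hw_G(\eta)$. Closing a new edge multiplies the weight by at most $q/m$. Summing over all extensions $\eta'$ of $\eta$ gives
$$m^hw_G(\eta)\le\sum_{\eta'}w_{G'}(\eta')\le(1+q/m)^h\,m^hw_G(\eta), \tag{5.5}$$
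and $(1+q/m)^h=1+O(n^{-2})$.

Apply Proposition 5.2 to $G'$, and keep only the coordinates of $\Psi$ that belong to $E(G)$. By (5.3) and (5.5), the probability $\pi_U(\Psi=\eta)$ is proportional to $w_G(\eta)$ up to a factor $1+O(n^{-2})$. Normalizing proves the theorem. ∎

## 6. Hardness and slow mixing at low temperature

### 6.1. The random-cluster and Potts models

***Proof of Corollary 1.3(1).*** Goldberg and Jerrum [13] proved that for fixed rational $q>2$ and $\gamma>0$, approximating $Z_G$ on general graphs with all weights equal to $\gamma$ is #BIS-hard. We reduce this problem to the lattice problem.

Given $G$ and a target error $\varepsilon$, choose $n$ larger than the size of $G$ and than $C/\varepsilon$. Form $G'$ as in Section 5.4, and draw the combs of Section 5.1. They are all accurate with probability at least $9/10$.

Using the oracle for lattice subsets and Lemma 4.4, estimate every $\theta_i$ to within $O(m^{-5})$. Choose the detours by Lemma 5.1, and build $U$. Summing (5.3) and (5.5) over $\eta$ gives
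$$Y_U=(1+O(n^{-2}))\,D\,m^hZ_G .$$
The oracle approximates $Y_U$ and each $Y_{H_v}$ to relative error $m^{-5}$, and each $\tau_w$ is known to within $O(m^{-5})$. This determines $Z_G$ to relative error $\varepsilon$.

There are polynomially many oracle calls, each on an instance of polynomial size. Taking medians of repeated calls makes their total failure probability less than $1/10$. ∎

***Proof of Corollary 1.3(2).*** Blanca and Sinclair [3] proved that for every $q>2$ there is a constant $\lambda_0>0$ such that the FK dynamics on the complete graph $K_n$, with edge parameter $\lambda_0/n$, has mixing time $e^{\Omega(\sqrt n)}$.

That chain has non-negative spectrum, and the logarithm of its smallest stationary probability is polynomially bounded. So its spectral gap is $e^{-\Omega(\sqrt n)}$. Writing $\mathcal E$ for the Dirichlet form, there is thus a non-constant $f$ with $\mathcal E_{K_n}(f)\le e^{-c\sqrt n}\operatorname{Var}_{K_n}(f)$.

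Apply Theorem 1.2 to $K_n$, with $n^2$ in place of $n$, and put $F=f\circ\Psi$. The density of $\Psi$ with respect to $\pi_{K_n}$ lies in $[1/2,2]$. Hence $\operatorname{Var}_U(F)\ge\frac12\operatorname{Var}_{K_n}(f)$.

One step of the dynamics on $U$ changes at most one coordinate of $\Psi$. Every single-edge transition on $K_n$ has probability at least $cn^{-3}$. With $\eta^e$ denoting $\eta$ flipped at $e$, it follows that
$$\mathcal E_U(F)\le\sum_\eta\pi_{K_n}(\eta)\sum_e\big(f(\eta)-f(\eta^e)\big)^2\le Cn^3\,\mathcal E_{K_n}(f).$$
The spectral gap on $U$ is therefore $e^{-\Omega(\sqrt n)}$, while $|U|\le n^C$. This proves the bound for the FK dynamics.

The spectral gaps of the FK and Swendsen–Wang dynamics agree up to a factor polynomial in $|U|$ [27], which gives the second claim. ∎

### 6.2. The Ising model with fields

***Proof of Corollary 1.4.*** First let $\beta<\beta_c$. Ding, Song and Sun [7] proved that the difference between the mean of a spin under plus and under minus boundary conditions is largest when the external field vanishes. So the analogue of (3.2) holds uniformly over all fields.

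The Glauber dynamics is monotone, and each update makes all coupled copies agree at the updated site with probability bounded below. The argument of Section 3 therefore applies and gives mixing in $O(N\log N)$ steps. Fixing the spins one at a time gives an FPRAS.

Now let $\beta>\beta_c$, so that $q=2$ and $p>\hat p_c$ by [4]. Approximately counting independent sets in bipartite graphs is #BIS-hard already for maximum degree $6$ [6]. Let $(V_1,V_2,F)$ be such a graph, with $n$ vertices and $\mathcal I$ independent sets.

Encode a set $I$ by giving spin $+$ to the vertices of $V_1\cap I$ and of $V_2\setminus I$, and spin $-$ to the rest. For each $uv\in F$ with $u\in V_1$, keep the edge $uv$, join $u$ to a new leaf fixed to $-$, and join $v$ to a new leaf fixed to $+$. Give every edge the weight $M-1$, so that it contributes a factor $M$ when its spins agree. Call the resulting graph $G$. Its maximum degree is at most $12$.

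The three edges made from $uv$ contribute $1$ if $u,v\in I$, and $M^2$ otherwise. A set that spans $j$ edges of $F$ can be made independent by deleting at most $j$ vertices, so there are at most $(n+1)^j\mathcal I$ such sets. For $M\ge n+1$, the spin partition function of $G$ therefore satisfies
$$Z_G^{\rm spin}=(1+O(n/M^2))\,M^{2|F|}\,\mathcal I.$$
It suffices to take $M$ polynomial in $n$ and the inverse error.

Apply Sections 5.1 and 5.2 to $G$ with $\Delta=12$, making one change. The comb of each fixed leaf is replaced by its terminals alone, which are fixed to the spin of that leaf and assigned $\theta_i=1$.

Consider any other comb. Its terminal spins are obtained by giving independent uniform signs to the classes of $\xi$. Their law is within total variation distance $2^{k+1}\delta$ of the law for the corresponding star. The star gives every spin pattern probability at least $(\kappa/2)^k$. By (5.1), the two laws agree pointwise up to a factor $1+O(m^{-5})$.

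We may thus replace every comb by its star in the spin partition function of $U$, after extracting the zero-field partition functions of the combs. An edge of transmissivity $\tau$ contributes a multiple of $1+\tau\sigma_x\sigma_y$. Summing over the interior spins of the route through $w$, from $u$ to $v$, leaves a multiple of
$$1+\tau_w\sigma_u\sigma_v=(1-\tau_w)\exp\big(\lambda(\tau_w)\mathbf 1\{\sigma_u=\sigma_v\}\big).$$
By (5.2) and Lemma 5.1, the spin partition function of $U$ equals $(1+O(m^{-2}))Z_G^{\rm spin}$ times the partition functions of the combs and explicit factors. The oracle estimates the comb partition functions and the $\theta_i$ as in Section 6.1.

Finally, each of these instances is an instance on a box with fields. Enclose the set in a box, fix all spins outside the set to $+$, and cancel their effect on the set by fields at their neighbors. A fixed spin is reproduced, with exponentially small relative error, by a field of polynomial size. ∎

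## Appendix A. Proof of Lemma 2.1

We give the standard argument from [23]. Let $Q=[0,2\ell]^d$. A *sheet* in direction $i$ is a set of the form $\{y\in Q:a\le y_i\le a+2L\}$, with $0\le a\le2\ell-2L$.

Since $d\ge3$, two vertices of a sheet that differ only in coordinate $i$ and one other coordinate lie in a common copy of $\mathcal S(L,\ell)$ inside the sheet. Any two vertices of the sheet are joined by a chain of $d-1$ such pairs. By (2.3), FKG and monotonicity, there is therefore $\alpha'>0$ with the following property: given all edges outside a sheet, any four of its vertices are connected inside it with probability at least $\alpha'$.

Say that a component of $\omega|_Q$ *spans* direction $j$ if it meets both faces orthogonal to $\mathbf e_j$. Fix a direction $i$, a level $0\le a\le\ell$, and vertices $x,x'\in Q$ with $x_i=x_i'=a$, possibly equal. Let $\mathcal B$ be the event that both of the following hold:

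- each of $x,x'$ is joined to level $a+\ell$ by an open path in $Q\cap\{a\le y_i\le a+\ell\}$;
- $x$ and $x'$ do not lie in a common component that spans every direction other than $i$.

The window between the two levels contains $\lfloor\ell/(2L+1)\rfloor$ disjoint sheets. Examine them in order. Before examining a sheet, reveal all edges of the window that have an endpoint below it.

On $\mathcal B$, the revealed edges join $x$ and $x'$ to vertices in the bottom level of the sheet. With conditional probability at least $\alpha'$, these two vertices and two opposite corners of the sheet are all connected inside it, and then $\mathcal B$ fails. Hence $\pi_U(\mathcal B)\le e^{-c\ell}$.

There are polynomially many events $\mathcal B$. Suppose that none of them occurs. A component of diameter at least $\ell$ in direction $i$ crosses such a window, so it spans all other directions. Applying this again in one of those directions shows that it spans $i$ too. Any two such components cross a common window, so they coincide.

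Finally, each of order $\ell$ disjoint sheets contains an open path between opposite corners with conditional probability at least $\alpha'$. So a component of diameter at least $\ell$ exists except with probability $e^{-c\ell}$. ∎
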